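\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\s}{\mathbf{s}}

\title{Strategic Facility Location with Travel and Waiting Times:\\ Approximate Equilibria on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided facility location games in which $k$ facility agents choose locations in a network and clients then divide their purchasing power, taking both travel times and waiting times into account. Exact equilibria need not exist, and known guarantees require a special space, very many facilities, or a special client behavior. We prove that every instance has an $O(\log^2 k)$-approximate subgame perfect equilibrium, which a deterministic algorithm finds with polynomially many arithmetic operations. This holds for arbitrary travel times and for any mixture of clients that minimize their total time, behave as in Kohlberg's model, visit a nearest facility, or follow a gravity or logit rule. In particular, it applies to Voronoi games on all graphs. Moreover, for every $\varepsilon\in(0,1]$, all but an $\varepsilon$-fraction of the facility agents can be brought within a factor $O(\log^2(2/\varepsilon))$ of a best response, independently of $k$. On the negative side, no factor below $2$ can be guaranteed.
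\end{abstract}

\section{Introduction}

Whether competing facilities can settle on stable locations is one of the oldest questions in the theory of competition. \citet{hotelling} and \citet{downs} asked it for a line on which each client visits the closest facility. \citet{kohlberg} added that clients also dislike queues. His clients weigh travel time against waiting time, so their choices depend on each other, and the game has two stages: the facilities move first and the clients respond.

Equilibria are fragile in these models. They fail to exist for three facilities on Hotelling's line, and on graphs their existence is NP-hard to decide even without waiting times \citep{durr}. Positive results for general networks have mostly been obtained by removing the travel times. A client then has a shopping range and does not care where in this range a facility lies. Equilibria exist if such clients split their purchasing power evenly \citep{feldman} or minimize their maximum waiting time \citep{KLMS21}. For clients that minimize their total waiting time, \citet{KLS23} showed that exact equilibria may fail to exist, but that $3$-approximate ones always do. Their proof uses the game with evenly splitting clients as a proxy, and it relies on the potential function of that game.

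In this paper, we restore the travel times and ask whether approximately stable placements exist on every network. The natural proxy is now a game in which clients prefer closer facilities, and such a game has no potential function. We therefore construct stable placements by a different method.

\paragraph*{Related Work.}
For Kohlberg's model on the line, \citet{peters} obtain equilibria for small even numbers of facilities and certain parameters, and \citet{feldotto} obtain $1.08$-approximate equilibria under a technical assumption. For clients that visit a nearest facility, exact or approximate equilibria are known when the number of facilities is large compared to the given market \citep{fournier,frongillo}. \citet{benporat} identify a probabilistic client behavior that yields a potential game. \citet{KLSUV24} study clients that cannot split their weight, which we do not consider.

Closest to our model is the work of \citet{KLS23}. We adopt their notation and their idea of comparing the smallest and the largest load with those in a proxy game that ignores congestion.

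Closest to our technique is work on committee selection. \citet{cheng} introduced stable lotteries, and \citet{jiang} rounded them iteratively to obtain approximately stable committees. In our terms, they find at most $k$ locations such that no newcomer is preferred by more than an $O(1/k)$-fraction of the clients. Lemmas~\ref{lem:round} and~\ref{lem:plan} adapt their method to our clients. A stable committee is not an approximate equilibrium, because some of its members may attract almost nobody. Requiring a minimum load resembles lower quotas in college admissions, which can destroy stability \citep{biro}. To enforce this requirement we borrow the logarithmic method for dynamic data structures \citep{bentley}, in the worst-case form of \citet{overmars}.

\paragraph*{Our Contribution.}
We prove that an $O(\log^2 k)$-approximate subgame perfect equilibrium exists on every network, for every number $k$ of facilities and for a broad class of client behaviors (Theorem~\ref{thm:main}). The class contains the clients of \citet{KLS23} with arbitrary travel times, Kohlberg's clients, the clients of Voronoi games, and those of the gravity model of \citet{huff}. We know of no earlier bound sublinear in $k$ for any of these four models on general networks. The placement can be computed efficiently, and it is stable no matter which client equilibria are played. If an arbitrarily small fixed fraction of the facility agents may be unstable, then the factor is a constant.

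The main difficulty is that repairs cause new damage. If we close a facility with a small load, then its clients become available to a deviating agent. If we open facilities for these clients, then other facilities lose load. We show that this cascade ends and that its accumulated effect stays bounded.

We complement this with a simple lower bound of $2$ (Theorem~\ref{thm:lower}) and leave the gap open. Our constants are large, and for the special case without travel times the bound of \citet{KLS23} is better than ours.

\section{Model and Preliminaries}

An instance consists of $k$ facility agents $f_1,\dots,f_k$ and a directed host graph with vertex set $V=\{v_1,\dots,v_n\}$. Each vertex $v_i$ is a possible location and also a client of weight $w_i\ge0$. Her \emph{shopping range} $N(v_i)$ is her closed out-neighborhood, and each $u\in N(v_i)$ has a \emph{travel time} $d(v_i,u)\ge0$. We make no assumption on these numbers. For example, the host graph may be complete, with $d$ given by the shortest paths in a road network.

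In the first stage, each agent $f_j$ picks a location $s_j\in V$, and several agents may pick the same one. This gives a \emph{placement} $\s=(s_1,\dots,s_k)$. In the second stage, each client with at least one facility in her range distributes all of her weight among these facilities. A \emph{weight distribution function} $\sigma$ specifies these choices for every placement. When $\s$ and $\sigma$ are clear, we write $x_{ij}$ for the weight that $v_i$ gives to $f_j$, and we set $d_{ij}=d(v_i,s_j)$. The payoff of $f_j$ is her \emph{load} $\ell_j=\ell_j(\s,\sigma)=\sum_i x_{ij}$.

Each client has one of the following types, and types may be mixed within an instance. Only facilities in the client's range are considered.
\begin{description}
\item[Total time.] Given the choices of the others, $v_i$ minimizes $\sum_j x_{ij}(d_{ij}+a_i\ell_j)$, where $a_i>0$. For $d\equiv0$ this is the model of \citet{KLS23}.
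\item[Kohlberg.] We have $x_{ij}>0$ only if $f_j$ minimizes $d_{ij}+\varphi_i(\ell_j)$, where $\varphi_i$ is continuous and strictly increasing. For $d\equiv0$ this is load balancing as in \citet{KLMS21}.
\item[Voronoi.] The client splits her weight equally among her nearest facilities.
\item[Gravity.] The weight $x_{ij}$ is proportional to $a_{i,s_j}\psi_i(\ell_j)$, where the attractions $a_{i,u}$ are positive and $\psi_i$ is positive, continuous and nonincreasing. This includes Huff's model, where $\psi_i\equiv1$, and logit choice with cost $d_{ij}+\ell_j$.
\end{description}
We call $\sigma$ a \emph{client equilibrium} if, for every placement, each client satisfies the condition of her type. For $\alpha\ge1$, agent $f_j$ is \emph{$\alpha$-stable} in $(\s,\sigma)$ if
\[
\ell_j((u,s_{-j}),\sigma)\le\alpha\,\ell_j(\s,\sigma)\qquad\text{for all }u\in V .
\]
The state $(\s,\sigma)$ is an \emph{$\alpha$-approximate subgame perfect equilibrium} ($\alpha$-SPE) if $\sigma$ is a client equilibrium and every facility agent is $\alpha$-stable. We write $z_+=\max\{z,0\}$.

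\section{Client Equilibria}

We first isolate the one property of the clients that we need. It compares them with a proxy behavior that ignores loads. In the proxy, a client raises a level until the facilities offer enough to absorb her weight.

\begin{definition}
A \emph{filling rule} assigns to each client $v_i$ and location $u$ a continuous nondecreasing function $q_{iu}\colon[0,1]\to\mathbb{R}_{\ge0}$ with $q_{iu}(0)=0$. For any finite set $S$ of facilities, let
\[
Q_i^S(\lambda)=\sum_{f_j\in S}q_{i,s_j}(\lambda).
\]
The \emph{level} $\lambda_i^S$ is the smallest $\lambda$ with $Q_i^S(\lambda)\ge w_i$, and it is $1$ if there is no such $\lambda$. Facility $f_j\in S$ has the \emph{share} $b_{ij}^S=q_{i,s_j}(\lambda_i^S)$ and the \emph{proxy load} $b_j^S=\sum_i b_{ij}^S$.
\end{definition}

The set $S$ may have any size, and we identify a placement with its set of $k$ facilities. We omit $S$ when it is clear. By continuity, the shares of client $v_i$ sum to $\min\{w_i,Q_i^S(1)\}$.

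\begin{definition}
A weight distribution function $\sigma$ is \emph{load-averse} with respect to a filling rule if, for every placement and every client $v_i$, we have $\sum_jx_{ij}=\sum_jb_{ij}$ and
\[
x_{ij}<b_{ij}\ \text{ and }\ x_{ij'}>b_{ij'}\quad\Longrightarrow\quad \ell_j\ge\ell_{j'} .
\]
\end{definition}

In words, a client may depart from the proxy, but never by moving weight to a busier facility.

\begin{theorem}\label{thm:clients}
Every instance has a client equilibrium. There is a piecewise linear filling rule, determined by the instance, with respect to which every client equilibrium is load-averse.
\end{theorem}

\begin{proof}
Fix a placement. Given the current distributions, map each total-time client to her best response, each Kohlberg client to the distributions supported on her cheapest facilities, and each other client to the distribution that her type prescribes. This correspondence has nonempty convex values and a closed graph. By the theorem of \citet{kakutani} it has a fixed point, which proves existence.

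For $u\notin N(v_i)$ let $q_{iu}\equiv0$. For $u\in N(v_i)$ we define $q_{iu}$ below, always with $q_{iu}(1)\ge w_i$. This gives $\sum_jx_{ij}=\sum_jb_{ij}$. To check the second condition, suppose that $x_{ij}<b_{ij}$ and $x_{ij'}>b_{ij'}$.

\emph{Total time.} Let $q_{iu}(\lambda)=(\lambda\Delta_i-d(v_i,u)/a_i)_+$ with $\Delta_i=w_i+\max_{u\in N(v_i)}d(v_i,u)/a_i$. Then $b_{ij}=(\nu_0-d_{ij}/a_i)_+$ for $\nu_0=\lambda_i\Delta_i$. The client's marginal cost at $f_j$ is $d_{ij}+a_i(\ell_j+x_{ij})$, and she only uses facilities where it is minimal. Hence there is a number $\nu$ such that, for all facilities in her range,
\begin{equation}\label{eq:kkt}
x_{ij}=(\nu-d_{ij}/a_i-\ell_j)_+ .
\end{equation}
It follows that $\ell_j>\nu-\nu_0>\ell_{j'}$.

\emph{Kohlberg and Voronoi.} Let $\delta_1<\dots<\delta_h$ be the distinct travel times of $v_i$. For a location $u$ with travel time $\delta_r$, let $q_{iu}(\lambda)=w_i\min\{1,(h\lambda-r+1)_+\}$. The shares then split $w_i$ equally among the nearest facilities, so a Voronoi client agrees with the proxy. For a Kohlberg client, $b_{ij}>0$ gives $d_{ij}\le d_{ij'}$, and $x_{ij'}>0$ gives $d_{ij'}+\varphi_i(\ell_{j'})\le d_{ij}+\varphi_i(\ell_j)$. Thus $\ell_{j'}\le\ell_j$.

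\emph{Gravity.} Let $q_{iu}(\lambda)=\lambda w_i\,a_{i,u}/\min_{u'\in N(v_i)}a_{i,u'}$. The ratio $x_{ij}/b_{ij}$ is proportional to $\psi_i(\ell_j)$. Hence $\psi_i(\ell_j)<\psi_i(\ell_{j'})$, and so $\ell_j>\ell_{j'}$.
\end{proof}

The next lemma extends the comparison of extreme loads by \citet{KLS23}.

\begin{lemma}\label{lem:compare}
Let $\sigma$ be load-averse and fix a placement. Let $J$ be a set of facilities such that every facility in $J$ has a strictly smaller load than every facility outside $J$. Then
\[
\sum_{f_j\in J}\ell_j\ge\sum_{f_j\in J}b_j\qquad\text{and}\qquad\sum_{f_j\notin J}\ell_j\le\sum_{f_j\notin J}b_j .
\]
In particular, $\max_j\ell_j\le\max_jb_j$.
\end{lemma}

\begin{proof}
Suppose that a client gives $J$ less than the sum of its shares. Her totals agree, so there are $f_j\in J$ and $f_{j'}\notin J$ with $x_{ij}<b_{ij}$ and $x_{ij'}>b_{ij'}$. This contradicts $\ell_j<\ell_{j'}$. Summing over the clients gives both inequalities. For the last claim, let $J$ contain the facilities whose load is not maximal.
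\end{proof}

\section{Subgame Perfect Equilibria}

Exact equilibria need not exist even without travel times \citep{KLS23}. With travel times, the usual example of cyclic preferences, which also gives lower bounds for committees \citep{jiang}, excludes every factor below $2$.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ and $\alpha<2$, there is an instance with total-time clients that has no $\alpha$-SPE. The same holds for Voronoi clients.
\end{theorem}

\begin{proof}
Place $n$ clients with $w_i=a_i=1$ on a directed cycle whose arcs have length $n+2$. Every client can reach every location, and $d$ is the directed distance. The marginal costs of a total-time client exceed her travel times by at most $n+1$, so she only uses nearest facilities. Facilities at the same location have equal loads, since by~\eqref{eq:kkt} a busier one would receive no more weight from any client. Hence both client types give the same loads. Each occupied location receives its \emph{cell}, which runs from just after the previous occupied location up to the location itself.

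Take any placement and an agent $f_j$ with the smallest load $x>0$, and remove her. Now the cell containing $s_j$ has size at least $2x$, since it contains the former loads of $f_j$ and of another facility. Also, some cell has size at least $n/k$. By moving just in front of the end of a cell of size $c\ge2$, agent $f_j$ receives $c-1$. For $n\ge2k$, she can therefore obtain at least $\max\{2x,n/k\}-1\ge2x(1-k/n)$. This exceeds $\alpha x$ if $n$ is large.
\end{proof}

\section{Approximation of SPE}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
For every filling rule, every $k\ge1$ and every $\varepsilon\in(0,1]$, there are a placement $\s$ and a factor $\alpha=O(\log^2(2/\varepsilon))$ with the following property. For every $\sigma$ that is load-averse with respect to the rule, fewer than $\varepsilon k$ facility agents fail to be $\alpha$-stable in $(\s,\sigma)$. The hidden constant is absolute. If the rule is piecewise linear, then $\s$ can be computed deterministically with a number of arithmetic operations polynomial in $n$, $k$ and the number of pieces.

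In particular, every instance with $k\ge2$ has an $O(\log^2k)$-SPE.
\end{theorem}

The last statement follows by taking $\varepsilon=1/k$ and applying Theorem~\ref{thm:clients}. By Lemma~\ref{lem:compare}, it suffices to work with proxy loads. We look for $k$ facilities whose proxy loads are not too small, and such that an additional facility cannot obtain a large proxy load. The second condition also controls deviations.

\begin{lemma}\label{lem:deviate}
Suppose that a facility added to $S$ at any location has proxy load at most $E$. If one facility of $S$ moves to any location, then afterwards all proxy loads are at most $4E$.
\end{lemma}

\begin{proof}
Adding a facility does not raise any level. Hence no existing facility gains proxy load, while the total proxy load does not decrease. If we add a second facility at the location of $f_j\in S$, then the two have equal proxy loads whose sum is at least $b_j^S$. Thus $b_j^S\le2E$.

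To move a facility, first add one at the new location. All proxy loads are now at most $2E$. Then remove the old one. No remaining facility loses, and the total does not increase. So each remaining facility gains at most the proxy load of the removed one, which is at most $2E$.
\end{proof}

\paragraph*{Units and Prices.}
We use the following bookkeeping to bound what an additional facility can obtain. View the weight of $v_i$ as an interval of length $w_i$, whose points we call her \emph{units}. All sets of units below are finite unions of intervals, and $|X|$ denotes the total length of $X$. Each unit $x$ carries a \emph{price} $p(x)\in[0,1]\cup\{\infty\}$, which records a level at which it is known to be served. We set $q_{iu}(\infty)=q_{iu}(1)$. The prices are \emph{valid} for $S$ if
\begin{equation}\label{eq:valid}
\bigl|\{x \text{ unit of } v_i: p(x)\le\lambda\}\bigr|\le Q_i^S(\lambda)\qquad\text{for all } i \text{ and all } \lambda\in[0,1].
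\end{equation}

A \emph{group} is a triple $(i,Y,\theta)$, where $Y$ is a set of units of $v_i$ and $\theta\in[0,1]\cup\{\infty\}$ is the group's price. It is \emph{honored} if $p(x)\le\theta$ for all $x\in Y$. The \emph{exposure} of a family $\mathcal G$ of groups is
\[
\max_{u\in V}\ \sum_{(i,Y,\theta)\in\mathcal G}\min\{|Y|,\,q_{iu}(\theta)\}.
\]
Shrinking the sets $Y$ does not increase the exposure. The exposure of a union of families is at most the sum of their exposures.

\begin{lemma}\label{lem:entry}
Let the prices be valid for $S$, and let $\mathcal G$ be a family of honored groups that covers all units. Then a facility added to $S$ has proxy load at most the exposure of $\mathcal G$.
\end{lemma}

\begin{proof}
Add a facility at $u$ and fix a client $v_i$. Let $\lambda$ be her new level and let $z=q_{iu}(\lambda)$ be the new facility's share. Since $z+Q_i^S(\lambda)\le w_i$, condition~\eqref{eq:valid} shows that her units with price above $\lambda$ have length at least $z$. These units lie in groups with $\theta>\lambda$, and such groups satisfy $q_{iu}(\theta)\ge z$. Summing over these groups of $v_i$ gives
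\[
\sum\min\{|Y|,q_{iu}(\theta)\}\ \ge\ \sum\min\{|Y|,z\}\ \ge\ \min\Bigl\{\sum|Y|,\,z\Bigr\}\ =\ z .
\]
Now sum over all clients.
\end{proof}

To \emph{close} a set $J\subseteq S$, we remove it from $S$ and \emph{release} some units. For each client $v_i$, let $z_i=\sum_{f_j\in J}b_{ij}^S$. We take a set of her cheapest units of length $z_i$ and reset their price to $\infty$.

\begin{lemma}\label{lem:close}
Closing $J$ keeps the prices valid, and the released units have total length $\sum_{f_j\in J}b_j^S$.
\end{lemma}

\begin{proof}
The length is clear. We claim that $Q_i^{S\setminus J}(\lambda)\ge\min\{w_i,Q_i^S(\lambda)\}-z_i$ for all $\lambda\in[0,1]$. For $\lambda\le\lambda_i^S$, this holds because $J$ contributes at most $z_i$ to $Q_i^S(\lambda)$. For $\lambda>\lambda_i^S$, we have $\lambda_i^S<1$, and hence $Q_i^{S\setminus J}(\lambda)\ge Q_i^{S\setminus J}(\lambda_i^S)=w_i-z_i$.

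Before the release, the left side of~\eqref{eq:valid} is some $c\le\min\{w_i,Q_i^S(\lambda)\}$. Afterwards it is $(c-z_i)_+$, which is at most $Q_i^{S\setminus J}(\lambda)$ by the claim.
\end{proof}

\paragraph*{Plans.}
A \emph{plan} for a set $X$ of units consists of a family of groups that partitions $X$ and a list of \emph{entries}. An entry specifies a location $u$ and, for each client $v_i$, at most one \emph{portion}. A portion is a subset $Z$ of a group $(i,Y,\theta)$ with finite price such that $|Z|\le q_{iu}(\theta)$. We require that the portions cover all groups with finite price. The exposure of a plan is that of its groups.

To \emph{execute} an entry, we open a new facility at $u$ and replace $p(x)$ by $\min\{p(x),\theta\}$ on each portion. This keeps the prices valid. Indeed, the left side of~\eqref{eq:valid} changes only for $\lambda\ge\theta$, where it grows by at most $|Z|\le q_{iu}(\lambda)$. Prices rise only through releases, so we have the following property.

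\begin{quote}
(P) Once all entries of a plan have been executed, its groups are honored when restricted to the units that were not released after its execution began.
\end{quote}

We now construct short plans with small exposure. The first step is a form of the stable lotteries of \citet{cheng}. We compute it with multiplicative weights \citep{arora}.

\begin{lemma}\label{lem:round}
Let $r_1,\dots,r_n\ge0$ have sum $R>0$, let $\eta\in(0,1]$, and put $g_{iu}(\theta)=\min\{r_i,q_{iu}(\theta)\}$. There are prices $\theta_i\in[0,1]\cup\{\infty\}$ and a probability distribution $y$ on $V$ such that
\begin{enumerate}
\item[(a)] $\sum_ig_{iu}(\theta_i)\le9\eta R$ for all $u\in V$, and
\item[(b)] $\sum_uy_u\,g_{iu}(\theta_i)\ge\eta r_i$ whenever $\theta_i$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the smallest positive odd integer with $M\ge(\ln n)/\eta$. Give every location weight $1$ and perform iterations $\tau=1,\dots,M$ as follows. Let $y^\tau$ be the distribution proportional to the current weights. Let $\theta_i^\tau$ be the smallest $\theta\in[0,1]$ with $\sum_uy^\tau_ug_{iu}(\theta)\ge2\eta r_i$, or $\infty$ if there is none. Then multiply the weight of each location $u$ by $1+\gamma_u^\tau$, where
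\[
\gamma_u^\tau=\frac1R\sum_ig_{iu}(\theta_i^\tau)\in[0,1].
\]
By continuity, $\sum_uy_u^\tau g_{iu}(\theta_i^\tau)\le2\eta r_i$ for all $i$. So each iteration multiplies the total weight by at most $1+2\eta$, and the final total is at most $ne^{2\eta M}\le e^{3\eta M}$. Since $1+\gamma\ge2^\gamma$ on $[0,1]$, every location $u$ satisfies $\sum_\tau\gamma_u^\tau\le3\eta M/\ln2\le4.5\,\eta M$.

Let $\theta_i$ be the median of $\theta_i^1,\dots,\theta_i^M$, and let $y$ be the average of $y^1,\dots,y^M$. At least half of the iterations have $\theta_i^\tau\ge\theta_i$. Hence $g_{iu}(\theta_i)\le\frac2M\sum_\tau g_{iu}(\theta_i^\tau)$, which gives (a). At least half of them have $\theta_i^\tau\le\theta_i$. If $\theta_i$ is finite, each of these satisfies $\sum_uy_u^\tau g_{iu}(\theta_i)\ge2\eta r_i$, which gives (b).
\end{proof}

The second step follows the iterated rounding of \citet{jiang}. Let $C=108$.

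\begin{lemma}\label{lem:plan}
For every set $X$ of units and every integer \emph{budget} $h\ge0$, there is a plan for $X$ with at most $h$ entries and exposure at most $C|X|/(h+1)$.
\end{lemma}

\begin{proof}
Let $P$ be the largest power of two with $P\le h+1$. We proceed in rounds $\rho=1,2,\dots$ and put $\eta_\rho=2^{\rho+1}/P$. At the start of round $\rho$, let $r_i$ be the length of the units of $v_i$ in $X$ that are not yet in a group, and let $R_\rho=\sum_ir_i$. If $R_\rho=0$, we stop. If $\eta_\rho>1$, the remaining units of each client form a group with price $\infty$, and we stop. These last groups have exposure at most $R_\rho\le9\eta_\rho R_\rho$.

Otherwise, apply Lemma~\ref{lem:round} with $\eta=\eta_\rho$. If $\theta_i=\infty$, the remaining units of $v_i$ form a group with price $\infty$. For the other clients with $r_i>0$, we create $2/\eta=P/2^\rho$ entries, one at a time. Let $e_i\le r_i$ be the length of the remaining units of such a client that are not yet in a portion. Choose a location $u$ that maximizes $\sum_i\min\{e_i,q_{iu}(\theta_i)\}$, and give each of these clients a new portion of length $\min\{e_i,q_{iu}(\theta_i)\}$. We have
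\[
\min\{e_i,q_{iu}(\theta_i)\}\ge\frac{e_i}{r_i}\,g_{iu}(\theta_i).
\]
Averaging over $y$ and using (b) shows that each entry removes at least an $\eta$-fraction of $\sum_ie_i$. At the end of the round, the new portions of $v_i$ together form one group with price $\theta_i$.

It follows that $R_{\rho+1}\le(1-\eta)^{2/\eta}R_\rho\le R_\rho/6$. By (a), the groups of round $\rho$ have exposure at most $9\eta_\rho R_\rho$. In total there are at most $P-1\le h$ entries, and the exposure is at most
\[
\sum_{\rho\ge1}9\cdot\frac{2^{\rho+1}}{P}\cdot\frac{|X|}{6^{\rho-1}}=\frac{54|X|}{P}\le\frac{108|X|}{h+1}.\qedhere
\]
\end{proof}

\paragraph*{The Algorithm.}
We first determine the scale of the loads. Build an auxiliary set $A$ of $k$ facilities greedily, each time adding a facility that maximizes the increase of $\sum_i\min\{w_i,Q_i^A(1)\}$. For each client $v_i$, select a set of her units of length $\min\{w_i,Q_i^A(1)\}$ for the final set $A$. Let $X^A$ be the union of these sets, and let $\mu=|X^A|/k$.

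For each client, put her units outside $X^A$ into one group with price $\infty$, and call this family $\mathcal G_0$. The exposure of $\mathcal G_0$ equals the gain of one further greedy choice. The greedy gains are nonincreasing, so
\begin{equation}\label{eq:outside}
\mathcal G_0\text{ has exposure at most }\mu .
\end{equation}
If $\mu=0$, then all shares and hence all loads vanish in every placement, and Theorem~\ref{thm:main} is trivial. So we assume $\mu>0$ and set
\[
m=\lceil\varepsilon k/2\rceil,\qquad K=4C,\qquad T=60+\lceil\log_2(k/m)\rceil,\qquad L=\mu/T^2 .
\]
A facility is \emph{light} if its current proxy load is less than $L$. For $\varepsilon=1/k$ we have $m=1$, which is the case to keep in mind.

Algorithm~\ref{alg:main} works in numbered \emph{steps}. Each step closes $m$ light facilities and serves the released units by a new plan. The exposures of these plans add up, so the algorithm gradually replaces many old plans by few larger ones. For $r\in\{1,\dots,T\}$ let $B_r=T2^r$. A \emph{block of rank $r$} is a set of steps of the form $\{(c-1)B_r+1,\dots,cB_r\}$ with an integer $c\ge1$. When a block ends, we compute a single plan for all units released in it. We execute this plan slowly during the next block of the same rank, so that no step increases the number of facilities. A separate \emph{filler plan} brings this number up to $k$.

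\begin{algorithm}[t]
\caption{Close and Repair}\label{alg:main}
$S\gets\emptyset$, $t\gets0$, and $p(x)\gets\infty$ for all units $x$\;
compute the \emph{initial plan} for $X^A$ with budget $k$ and execute all its entries\;
compute the \emph{filler plan} for $X^A$ with budget $Kk$\;
\While{$|S|<k$ or $S$ contains at least $m$ light facilities}{
  \eIf{$S$ contains at least $m$ light facilities}{
    $t\gets t+1$\tcp*{step $t$}
    close a set of $m$ light facilities, and let $X_t$ be the released units\;
    compute a plan for $X_t$ with budget $\lfloor m/4\rfloor$ and execute all its entries\;
    \If{$t\equiv2r\pmod{2T}$ for some $r\in\{1,\dots,T\}$ with $t>B_r$}{
      take the plan of the last block of rank $r$ that ended before step $t$, and execute its next $\lceil m/4\rceil$ entries, or as many as remain\;
    }
    \ForEach{block $I$ that ends with step $t$}{
      compute a plan for $\bigcup_{\tau\in I}X_\tau$ with budget $\lceil m/4\rceil2^{r-1}$, where $r$ is the rank of $I$\;
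    }
  }{
    execute the next entry of the filler plan\;
  }
}
\Return{$S$}\;
\end{algorithm}

All plans come from Lemma~\ref{lem:plan}. The prices are valid at the start, and they stay valid under closing and executing. We first show that the cascade of repairs ends.

\begin{lemma}\label{lem:terminate}
Algorithm~\ref{alg:main} performs at most $4(K+1)k/m$ steps and never runs out of filler entries. It returns exactly $k$ facilities, fewer than $m$ of which are light.
\end{lemma}

\begin{proof}
The initial plan opens at most $k$ facilities. A step closes $m$ facilities and opens at most $\lfloor m/4\rfloor+\lceil m/4\rceil\le m$. Filler entries are executed only when $|S|<k$. Hence $|S|\le k$ at all times.

Entries of block plans are executed only in even steps. So the first $t$ steps open at most $tm/4+(t/2)m=3mt/4$ facilities. Every closed facility was opened earlier, which gives
\[
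mt\le k+Kk+3mt/4,\qquad\text{that is,}\qquad t\le4(K+1)k/m .
\]
By Lemma~\ref{lem:close}, each step releases units of length at most $mL$. The total length ever released is therefore at most $4(K+1)kL=1732\,k\mu/T^2<k\mu/2$.

Now suppose that at some time all entries of the filler plan have been executed. For each of its groups $(i,Y,\theta)$, let $Y'$ contain the units of $Y$ that have never been released. The sets $Y'$ have total length more than $k\mu/2$. If $\theta$ is finite, then (P) and~\eqref{eq:valid} give $|Y'|\le Q_i^S(\theta)$. If $\theta=\infty$, then the choice of $X^A$ gives $|Y'|\le Q_i^A(1)$. In these two cases we obtain, respectively,
\[
|Y'|\le\sum_{f_j\in S}\min\{|Y|,q_{i,s_j}(\theta)\}\qquad\text{and}\qquad|Y'|\le\sum_{f_j\in A}\min\{|Y|,q_{i,s_j}(\theta)\}.
\]
Sum over all groups. Each of the at most $2k$ facilities in $S$ and $A$ contributes at most the exposure of the filler plan, which is at most $C\mu/K=\mu/4$. So the sets $Y'$ have total length at most $k\mu/2$, a contradiction.

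Thus a filler entry is always available. The loop ends after finitely many steps and filler entries, and its stopping condition gives the last claim.
\end{proof}

Next, we show that at the end only $O(T)$ plans are needed to account for all units.

\begin{lemma}\label{lem:exposure}
A facility added to the output of Algorithm~\ref{alg:main} has proxy load at most $(17C+1)\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plan}, the initial plan has exposure at most $C\mu$. The plan of a single step has exposure at most $CmL/(m/4)=4CL$. A block of rank $r$ releases units of length at most $T2^rmL$, and its budget is at least $m2^r/8$. So its plan has exposure at most $8CTL$. The $B_r$ steps after this block include $B_r/(2T)=2^{r-1}$ steps congruent to $2r$ modulo $2T$. Hence the plan is completely executed within these steps.

Let $t$ be the total number of steps. For $1\le r\le T$, let $c_r$ be the largest multiple of $B_r$ that is at most $(t-B_r)_+$. Since $B_{r+1}=2B_r$ and $t\le1732k/m\le B_T$, we have
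\[
0=c_T\le c_{T-1}\le\dots\le c_1\le t\qquad\text{and}\qquad c_r>t-2B_r .
\]
If $r<T$ and $c_r>0$, then $c_r-c_{r+1}<(t-B_r)-(t-4B_r)=3B_r$. Thus the steps in $(c_{r+1},c_r]$ form at most two blocks of rank $r$. These blocks end by step $t-B_r$, so their plans have been completely executed. The interval $(c_1,t]$ contains fewer than $2B_1=4T$ steps, and the plans of these single steps have been executed as well.

We have partitioned all steps into at most $2(T-1)$ blocks and at most $4T$ single steps. Assign each unit that was ever released to the plan of the part that contains its \emph{last} release. The execution of that plan began after this release. Assign each unit that was never released to the initial plan if it lies in $X^A$, and to $\mathcal G_0$ otherwise. Restrict every group to the units assigned to its plan or family. The resulting groups cover all units, and they are honored by (P). Using~\eqref{eq:outside}, their exposure is at most
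\[
\mu+C\mu+4T\cdot4CL+2(T-1)\cdot8CTL=(C+1)\mu+16CT^2L=(17C+1)\mu .
\]
Lemma~\ref{lem:entry} completes the proof.
\end{proof}

It remains to transfer these bounds from the proxy to the actual clients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\s$ be the placement returned by Algorithm~\ref{alg:main}, and let $\sigma$ be load-averse. By Lemmas~\ref{lem:exposure} and~\ref{lem:deviate}, all proxy loads after a unilateral deviation are at most $U=4(17C+1)\mu$. By Lemma~\ref{lem:compare}, the deviating agent has load at most $U$.

Let $J$ be the set of agents with $\ell_j(\s,\sigma)<L/2$. At most $m-1$ facilities are light. If $J$ is nonempty, then Lemma~\ref{lem:compare} gives
\[
|J|\,\frac L2>\sum_{f_j\in J}\ell_j\ge\sum_{f_j\in J}b_j\ge(|J|-m+1)L .
\]
Hence $|J|\le2(m-1)<\varepsilon k$. Every agent outside $J$ is $\alpha$-stable for
\[
\alpha=\frac{2U}{L}=8(17C+1)T^2,
\]
and this is $O(\log^2(2/\varepsilon))$ because $k/m\le2/\varepsilon$.

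Finally, consider the running time for a piecewise linear rule. By Lemma~\ref{lem:terminate}, the algorithm has $O(k)$ iterations and computes $O(k)$ plans, each with budget $O(k)$. One plan takes $O(\log(2k))$ rounds. Each round needs $O(k\log(2n))$ weight updates and $O(k)$ greedy choices. The levels and the prices $\theta_i^\tau$ are found by solving monotone piecewise linear equations in one variable. Each release and each portion adds at most one endpoint to the interval of a client, so all sets of units have polynomial descriptions.
\end{proof}

\section{Conclusion}

We have shown that competing facilities can be placed in an approximately stable way on every network, even when clients care about both distance and congestion. The proof needs neither a potential function nor any geometry. It only uses that the facility agents are identical and that the clients are load-averse with respect to some filling rule.

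The main open problem is whether a constant factor can be guaranteed for all agents. We obtain a constant only after excluding an arbitrarily small fixed fraction of them, and our lower bound is $2$. One logarithmic factor in our bound counts the plans that are in force at the end. The other arises because each released unit is served again once for each rank. It would be interesting to remove either factor, or to prove a lower bound that grows with $k$.

\end{document}
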